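# The invariance law of surrogate dimension reduction beyond normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Yin proved that if a predictor and its measurement error are both normal, then a linearly adjusted surrogate has the same central subspace as the true predictor, for every response. We extend this exact law to a larger family, built from normal and log-gamma components, by using a nonlinear adjustment. Among distributions with locally integrable log-densities, this family is the largest possible if the law must survive the addition of one error-free covariate. For linear adjustments we prove that normality is necessary. For general distributions we prove an approximate law with a sharp nonasymptotic error bound, and show that it fails for the linear surrogate.

## 1. Known and new results

Let $X$ and $\delta$ be independent random vectors in $\mathbb R^p$, neither concentrated on an affine hyperplane, and let
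$$W=X+\delta .$$
The model $W=\Gamma^TX+\delta$ with nonsingular $\Gamma$ reduces to this one. A *response* is a random variable $Y$ with $\delta\perp\!\!\!\perp(X,Y)$. An *adjustment* is an injective Borel map $T:\mathbb R^p\to\mathbb R^p$ such that $U=T(W)$ has a Lebesgue density.

Call $T$ *invariant* if, for every response $Y$ and every matrix $\beta$ with $p$ rows,
$$Y\perp\!\!\!\perp X\mid\beta^TX\quad\Longleftrightarrow\quad Y\perp\!\!\!\perp U\mid\beta^TU. \tag{1}$$
The two regressions then have the same dimension reduction subspaces, so their central subspaces agree: $\mathcal S_{Y|U}=\mathcal S_{Y|X}$.

Applications often include covariates measured without error, as does the data example in [1]. Call $T$ *stably invariant* if (1) holds with $(X,Z)$ and $(U,Z)$ in place of $X$ and $U$. Here $Z\sim N(0,1)$ is independent of $(X,\delta)$, and responses satisfy $\delta\perp\!\!\!\perp(X,Z,Y)$. Both notions are unchanged when one invertible linear map is applied to $X$, $\delta$ and $U$.

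### Previous work

Carroll and Li [2] and Lue [3] showed that particular estimators remain valid for the linear surrogate $\Sigma_X\Sigma_W^{-1}W$. Li and Yin [1, Theorems 3.1 and 5.1] proved (1) for this surrogate, and its analogue for conditional moments, when $X$ and $\delta$ are normal. A shorter proof appears in [4]. Their approximate law for non-normal data [1, Theorem 6.1] has no rate, and tests conditional independence against only one further random projection of $U$.

Zhang, Zhu and Zhu [5] dispense with normality for a particular estimator. Nghiem, Hui, Müller and Welsh [6] treat normal errors when $X\mid Y$ is normal, which restricts the response. To my knowledge, the normal pair is the only case in which (1) was known for all responses.

### The exact law

Call $(X,\delta)$ a **normal–gamma pair** if, after a common invertible linear change of coordinates,
$$X=(X_0,\log G_1,\dots,\log G_n),\qquad \delta=(\delta_0,-\log G_1',\dots,-\log G_n').$$
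Here $0\le n\le p$, all the listed components are independent, and $X_0,\delta_0$ are nondegenerate normal vectors in $\mathbb R^{p-n}$. The variables $G_j,G_j'$ are gamma with arbitrary shapes $a_j,a_j'>0$ and rates $b_j,b_j'>0$. In these coordinates put
$$T_*(w)=\Big(\Sigma_{X_0}\Sigma_{W_0}^{-1}w_0,\ -\log(b_1+b_1'e^{-w_1}),\ \dots,\ -\log(b_n+b_n'e^{-w_n})\Big).$$

**Theorem 1 (exact law).** For every normal–gamma pair, $T_*$ is invariant and stably invariant. In particular $U=T_*(W)$ satisfies $\mathcal S_{Y|U}=\mathcal S_{Y|X}$ for every response. Moreover, whenever $E|h(Y)|<\infty$,
$$E[h(Y)\mid X]=E[h(Y)\mid\beta^TX]\iff E[h(Y)\mid U]=E[h(Y)\mid\beta^TU].$$

The case $n=0$ is the theorem of Li and Yin. Every choice of means and positive definite covariances for $X$ and $\delta$ is also realized with $n=p$. To see this, diagonalize the two covariances simultaneously and note that $\log G$ can have any mean and any positive variance.

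**Theorem 2 (classification).** Suppose $X$ and $\delta$ have densities with locally integrable logarithms, for example positive continuous densities. For an adjustment $T$, the following are equivalent.

1. $T$ is stably invariant.
2. $X-T(W)$ is independent of $W$.
3. $(X,\delta)$ is a normal–gamma pair and $T-T_*$ is a.e. constant.

For $p=1$ and three times differentiable functions, the solutions of condition 2 were found by Zhang and Hyvärinen [7, Lemma 7] in the study of causal models. The non-normal solution is the classical beta–gamma independence [8]. Jorgensen and Marzouk [9] study a related condition through a differential equation, which they analyse in one dimension. Theorem 2 covers every dimension and assumes no smoothness.

The next theorem needs no added covariate. It uses only the following consequence of invariance, obtained by taking $Y=t^TX$:
$$t^TX\perp\!\!\!\perp U\mid t^TU\qquad\text{for every }t\in\mathbb R^p. \tag{2}$$

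**Theorem 3 (converses without an added covariate).** Let $p\ge2$, and let the adjustment $T$ satisfy (2).

**(a)** Suppose that at least one of the following holds:

- $X$ is normal;
- $\delta$ is normal;
- $T$ is affine, and $X,\delta$ have finite second moments.

Then $X$ and $\delta$ are both normal, and $T(w)=a\Sigma_X\Sigma_W^{-1}w+b$ a.e. for a scalar $a\neq0$ and a vector $b$.

**(b)** Suppose that $X$ and $\delta$ have positive, bounded, continuous densities, $E|X|<\infty$, and $T$ is continuous. Suppose the coordinates split into two nonempty blocks with $(X_1,\delta_1)\perp\!\!\!\perp(X_2,\delta_2)$. Then $(X,\delta)$ is a normal–gamma pair and $T=aT_*+b$.

Thus, when $p\ge 2$ and $W$ has a density, Li and Yin's surrogate is invariant **if and only if** their normality hypothesis holds. I do not prove that plain invariance forces a normal–gamma pair outside cases (a) and (b). The general classification is for stable invariance.

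### The approximate law

In this subsection and in Section 5, $(X,W)$ may have any joint distribution with $X\in\mathbb R^p$, $E|X|^4<\infty$, and the normalization $E|X|^2=p$. The error need not be additive. Let $X'$ be a conditionally independent copy of $X$ given $W$, and put
$$U=E[X\mid W],\qquad \rho=\frac{E|U|^2}{p},\qquad \varepsilon^2=\operatorname{Var}\frac{|X|^2}{p}+\operatorname{Var}\frac{X^TX'}{p}.$$
Assume $\rho<1$, which says that $W$ does not determine $X$.

As in the proof of [1, Theorem 6.1], let $\beta$ be an independent $p\times d$ matrix with i.i.d. $N(0,1/p)$ entries. For a fixed Borel function $m:\mathbb R^d\to\mathbb C$ with $|m|\le1$, and a surrogate $V$ that is a function of $W$, define
$$\mathcal D(m;V)=E\Big|E[m(\beta^TX)\mid W,\beta]-E[m(\beta^TX)\mid\beta^TV,\beta]\Big|^2 .$$
If $Y$ is drawn from a kernel $P(\cdot\mid\beta^TX)$, then $Y\perp\!\!\!\perp W\mid(\beta^TV,\beta)$ holds exactly when $\mathcal D(m;V)=0$ for all functions $m=P(A\mid\cdot)$. So $\mathcal D$ tests conditional independence against the whole of $W$.

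**Theorem 4 (approximate law).**

**(a)** Let $\tilde m(z)=E\,m(z+\sqrt{1-\rho}\,N)$ with $N\sim N(0,I_d)$. Then
$$\mathcal D(m;U)\le E\Big|E[m(\beta^TX)\mid W,\beta]-\tilde m(\beta^TU)\Big|^2\le\frac{120\,d\,\varepsilon^2}{(1-\rho)^2}.$$
The link $\tilde m$ is constant along a direction if and only if $m$ is a.e. constant along it. If the pairs $(X_j,W_j)$, $1\le j\le p$, are independent and $EX_j^4\le K_4$, then $\varepsilon^2\le2K_4/p$.

**(b)** The order $d\varepsilon^2$ cannot be improved. For all $1\le d\le p$ there are a model with $\rho=1/2$ and $\varepsilon^2\le5/p$, and a function $m$, such that $\mathcal D(m;U)\ge c\,d/p$. Here $c>0$ is absolute.

**(c)** Let the $X_j$ be i.i.d. from a fixed non-normal law with mean 0, variance 1 and finite fourth moment. Let $W=X+\delta$ with independent $\delta\sim N(0,\sigma^2I_p)$, where $\sigma>0$ is fixed. For fixed $d$ and every continuous nonconstant $m$,
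$$\lim_{p\to\infty}\mathcal D(m;\Sigma_X\Sigma_W^{-1}W)>0,\qquad\text{whereas}\qquad \mathcal D(m;U)=O(1/p).$$

The predictors and errors in (c) satisfy the hypotheses of [1, Theorem 6.1]. That theorem therefore cannot be strengthened to conditional independence from the whole surrogate unless the surrogate is changed.

The proof of (a) uses the two-replica method for random projections [10, 11, 12]. The closest general result is that of Wee and Tatikonda [12]. Applied to the conditional law of $X$, it gives order $dL/\sqrt p$ for $L$-Lipschitz $m$ when $\varepsilon^2=O(1/p)$ and $\rho\in(0,1)$ is fixed. Part (a) gives order $d/p$ for all bounded measurable $m$.

## 2. Proof of Theorem 1

Use the coordinates in the definition and write $u=T_*(w)$. By Bayes' formula, the blocks of $X$ are independent given $W=w$. The block $X_0$ is normal with mean $u_0+\text{const}$ and a fixed covariance $\Lambda>0$. For $j\ge1$, the conditional density of $X_j$ is proportional to
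$$\exp\{a_jx-b_je^x+a_j'(x-w_j)-b_j'e^{x-w_j}\}\ \propto\ \exp\{(a_j+a_j')(x-u_j)-e^{x-u_j}\}.$$
Hence $\xi=X-U$ is independent of $W$. Its density $k$ satisfies
$$k(x-u)=k_1(x)k_2(u)\exp\Big\{u_0^T\Lambda^{-1}x_0-\sum_{j=1}^ne^{-u_j}e^{x_j}\Big\}$$
with $k_1,k_2>0$. The statistic $(x_0,e^{x_1},\dots,e^{x_n})$ is injective, and the map from $u$ to the natural parameter is a diffeomorphism onto an open set. Uniqueness of Laplace transforms therefore gives:

> **(C)** If $\int r(x)k(x-u)\,dx$ converges absolutely and vanishes for a.e. $u$ in a nonempty open set, then $r=0$ a.e.

The null set of exceptional $u$ is harmless, because a Laplace transform has a convex domain of absolute convergence and is continuous in its interior.

The map $T_*$ is a diffeomorphism onto
$$\Omega=\mathbb R^{p-n}\times\prod_{j=1}^n(-\infty,-\log b_j).$$
So $U$ has a positive density on $\Omega$. Note that $\Omega\cap(\Omega-v)$ is nonempty for every $v$.

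We give the argument with $Z$ present. Deleting $Z$ gives the argument without it. Let $h(Y)$ be integrable and let $m(X,Z)=E[h(Y)\mid X,Z]$. Since $\delta\perp\!\!\!\perp(X,Z,Y)$,
$$E[h(Y)\mid U,Z]=\tilde m(U,Z),\qquad \tilde m(u,z)=\int m(x,z)k(x-u)\,dx=E\,m(u+\xi,z).$$
The integral converges absolutely for a.e. $(u,z)\in\Omega\times\mathbb R$. If $m$ is a.e. a function of $\beta^T(x,z)$, the last expression shows that $\tilde m$ is a.e. a function of $\beta^T(u,z)$.

Conversely, suppose $\tilde m$ has this property on $\Omega\times\mathbb R$, and fix $(v,s)\in\ker\beta^T$. For a.e. $z$ and a.e. $u\in\Omega\cap(\Omega-v)$,
$$0=\tilde m(u+v,z+s)-\tilde m(u,z)=\int\{m(x+v,z+s)-m(x,z)\}\,k(x-u)\,dx .$$
By (C), $m$ is a.e. invariant under each translation in $\ker\beta^T$. By Fubini's theorem it is a.e. a function of $\beta^T(x,z)$.

This proves the assertion about $h(Y)$. Letting $h$ range over indicators proves (1), with and without $Z$. ∎

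**Rectangular $\Gamma$.** Suppose $W=\Gamma^TX+\delta$, where $\Gamma$ has full column rank, and $Y\perp\!\!\!\perp X\mid\Gamma^TX$ as in [1, Theorem 4.1]. Then $Y\perp\!\!\!\perp X\mid\eta^T\Gamma^TX$ is equivalent to $Y\perp\!\!\!\perp\Gamma^TX\mid\eta^T\Gamma^TX$. If $(\Gamma^TX,\delta)$ is a normal–gamma pair, Theorem 1 makes this equivalent to $Y\perp\!\!\!\perp W\mid\eta^TT_*(W)$. No further assumption on $X$ is needed.

## 3. Proof of Theorem 2

Theorem 1 gives $3\Rightarrow1$.

### Proof of $1\Rightarrow2$

Fix $t$ and take $Y=t^TX+Z$. Stable invariance says that $E[e^{\mathrm iY}\mid U,Z]$ is a function of $t^TU+Z$. Multiplying by $e^{-\mathrm i(t^TU+Z)}$ gives
$$E[e^{\mathrm it^T(X-U)}\mid U]=G(t^TU+Z)\quad\text{a.s.}$$
for some Borel function $G$. Given $U$, the left side is fixed, while $t^TU+Z$ has a positive density on $\mathbb R$. So $G$ is a.e. constant. As $t$ is arbitrary, $X-U$ is independent of $U$. Since $T$ is injective, $X-U$ is independent of $W$.

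### Proof of $2\Rightarrow3$

This part uses only measurability of $T$. Let $e^\phi$, $e^\psi$ and $e^H$ be the densities of $X$, $-\delta$ and $W$. Write $\tau_aF=F(\cdot-a)$. By Bayes' formula and condition 2, $X-T(W)$ has a density $e^\kappa$, and
$$\phi+\tau_w\psi=H(w)+\tau_{T(w)}\kappa\quad\text{a.e. on }\mathbb R^p \tag{3}$$
for all $w$ in a set $D$ of full Lebesgue measure. In particular $\kappa$ is locally integrable.

**Step 1: $T$ and $H$ have smooth versions.** Fix a smooth, compactly supported probability density $\eta$. For $F\in\{\phi,\psi,\kappa\}$ put $\bar F=F*\eta$. Jensen's inequality gives $e^{\bar F}\le e^F*\eta$. So $e^{\bar F}$ is bounded and integrable, and $\bar F(x)\to-\infty$ as $|x|\to\infty$. Consequently
$$\text{for }v\ne0,\text{ neither }\partial_v\bar F\text{ nor the distribution }\partial_vF\text{ is constant.} \tag{4}$$

Convolving (3) with $\eta$ gives, for all $x$ and all $w\in D$,
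$$\bar\phi(x)+\bar\psi(x-w)=H(w)+\bar\kappa(x-T(w)). \tag{5}$$
Exponentiating and integrating in $x$ shows that $H$ extends continuously from $D$ to $\mathbb R^p$. Setting $x=0$ then shows that $T$ is bounded on bounded subsets of $D$.

Since $\bar\kappa$ has no nonzero period, (5) determines $T(w)$ uniquely. Passing to limits along subsequences, we see that $T$ extends continuously to $\mathbb R^p$ and that (5) holds for every $w$. So does (3), because translation is continuous in $L^1_{\rm loc}$.

By (4), the vectors $\nabla\partial_i\bar\kappa(x)$, with $1\le i\le p$ and $x\in\mathbb R^p$, span $\mathbb R^p$. Given $w^*$, we can therefore choose $p$ pairs $(i_j,x^{(j)})$ for which
$$u\mapsto\big(\partial_{i_j}\bar\kappa(x^{(j)}-u)\big)_{j\le p}$$
is a local diffeomorphism at $T(w^*)$. Its composition with $T$ is smooth, by the $x$-derivative of (5). Hence $T$ is smooth, and then so is $H$.

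**Step 2: a translation-invariant space.** By (4), the space of distributions
$$\mathcal E_F=\operatorname{span}\{1,\partial_1F,\dots,\partial_pF\}$$
has dimension $p+1$ for each $F\in\{\phi,\psi,\kappa\}$. Put $S(w)=w-T(w)$. Differentiating (3) in $w$ gives $\tau_w\mathcal E_\psi\subseteq\tau_{T(w)}\mathcal E_\kappa$. The dimensions are equal, so
$$\mathcal E_\psi=\tau_{-S(w)}\mathcal E_\kappa\qquad\text{for all }w. \tag{6}$$

Applying $\tau_{-w}$ to (3), and then differentiating in $w$ along $v$, gives
$$\tau_{-w}\partial_v\phi=\partial_vH(w)+\tau_{-S(w)}\partial_{DS(w)v}\kappa. \tag{7}$$
By (4) and (7), $DS(w)$ is invertible, so $S$ has open range. By (6), the group of translations preserving $\mathcal E_\kappa$ contains every $S(w)-S(w')$. This group has nonempty interior and hence is all of $\mathbb R^p$.

Now (6) and (7) give $\mathcal E_\phi=\mathcal E_\psi=\mathcal E_\kappa=:\mathcal E$. Being finite dimensional and translation invariant, $\mathcal E$ is closed under differentiation.

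**Step 3: diagonalization.** The map $b\mapsto\partial_b\kappa$ identifies $\mathbb R^p$ with $\mathcal E$ modulo constants. Let $L_a$ be the matrix of $\partial_a$ on this quotient. Then
$$\partial_a\partial_b\kappa=\partial_{L_ab}\kappa+\text{const},\qquad L_ab=L_ba,\qquad L_aL_b=L_bL_a. \tag{8}$$
The first identity also holds for $\bar\kappa$, with the same constant.

Put $B_x(b,c)=-\partial_b\partial_c\bar\kappa(x)$. Differentiating the identity for $\bar\kappa$ along $c$ gives
$$\partial_aB_x(b,c)=B_x(L_ab,c),\qquad\text{and hence}\qquad B_{x+a}(b,c)=B_x(e^{L_a}b,c). \tag{9}$$
Let $x^*$ maximize $\bar\kappa$, so that $B=B_{x^*}$ is positive semidefinite. If $B(\cdot,c)=0$, then (9) gives $B_x(\cdot,c)=0$ for all $x$. Then $\partial_c\bar\kappa$ is constant, and $c=0$ by (4). Thus $B$ is an inner product.

By (9), $B(L_ab,c)$ is symmetric in $b$ and $c$. So the $L_a$ are commuting $B$-self-adjoint matrices, and they have a common $B$-orthogonal eigenbasis $e_1,\dots,e_p$. For $i\ne j$, the vector $L_{e_i}e_j=L_{e_j}e_i$ is a multiple of both $e_j$ and $e_i$, so it is zero. Also $L_{e_j}e_j=c_je_j$, and after rescaling $e_j$ we may assume $c_j\in\{0,1\}$.

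Use coordinates in this basis. For $i\neq j$, (8) shows that $\partial_i\partial_j\kappa$ is constant, and this constant equals $-B(e_i,e_j)=0$. So $\partial_j\kappa$ depends only on $x_j$, and is a nonconstant solution of $y'=c_jy+\text{const}$. Therefore
$$\mathcal E=\operatorname{span}\big(\{1\}\cup\{x_j:c_j=0\}\cup\{e^{x_j}:c_j=1\}\big).$$

**Step 4: the densities.** Let $F$ be $\phi$ or $\psi$. All first derivatives of $F$ lie in $\mathcal E$. For $i\ne j$, the derivative $\partial_i\partial_jF$ is thus a constant multiple of $e^{c_ix_i}$ and also of $e^{c_jx_j}$. It vanishes unless $c_i=c_j=0$. Hence, a.e.,
$$F(x)=Q\big((x_j)_{c_j=0}\big)+\sum_{c_j=1}(a_jx_j-b_je^{x_j}),$$
where $Q$ is a polynomial of degree at most two.

Integrability of $e^F$ forces the quadratic part of $Q$ to be negative definite and $a_j,b_j>0$. So $(X,\delta)$ is a normal–gamma pair.

Finally, $X-T(W)$ and $X-T_*(W)$ are both independent of $W$. A probability law has no nonzero period, so $T-T_*$ is a.e. constant. ∎

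## 4. Proof of Theorem 3

Let $q_u$ be the law of $X$ given $U=u$, with characteristic function $\hat q_u$. In the next lemma, "a.e." refers to the law of $U$.

**Lemma 5.** Assume $p\ge2$ and (2).

1. For a.e. pair $(u,u')$, we have $\hat q_u(t)=\hat q_{u'}(t)$ for all $t\perp u-u'$.
2. If a.e. $q_u$ has a finite mean, that mean is a.e. $au+b$, with $a$ a scalar. If $E|X|<\infty$, then $a\ne0$.
3. If a.e. $q_u$ has a finite covariance, that covariance is a.e. of the form
$$C+cu^T+uc^T+\gamma uu^T, \tag{10}$$
with $C$ a symmetric matrix, $c$ a vector and $\gamma$ a scalar.

*Proof.* (1) Let $D$ be the set where the density of $U$ is positive. By (2), for each $t$ the function $u\mapsto\hat q_u(t)$ agrees Lebesgue-a.e. on $D$ with a function of $t^Tu$. Fix $v$. For Lebesgue-a.e. $u\in D\cap(D-v)$, we get $\hat q_u(t)=\hat q_{u+v}(t)$ on a countable dense subset of $v^\perp$, and hence on all of $v^\perp$. Now apply Fubini's theorem.

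Call the pairs in (1) *good*. Choose non-collinear points $u_0,u_1,u_2$ that are pairwise good, and each of which forms a good pair with a.e. $u$. The forms claimed in (2) and (3) are preserved by translating $u$, so assume $u_0=0$.

(2) For a good pair, the difference of the means is parallel to $u-u'$. Subtract a map $au+b$ so that the remainder vanishes at $0$ and $u_1$. At a.e. $u$ the remainder is parallel to both $u$ and $u-u_1$, so it is zero.

If $E|X|<\infty$ and $a=0$, then
$$0=E[(X-b)e^{\mathrm is^T(W-b)}]=E[(X-b)e^{\mathrm is^T(X-b)}]\,Ee^{\mathrm is^T\delta}.$$
The characteristic function of $X-b$ then has zero gradient near $0$. This forces $X=b$, which is excluded.

(3) View covariances as quadratic forms in $t$. For a good pair, their difference vanishes on $(u-u')^\perp$, so it is divisible by $t^T(u-u')$. Maps of the form (10) have the same property. Subtract such a map so that the remainder vanishes at $0$ and $u_1$.

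The remainder at $u_2$ is then a multiple of $(t^Tu_2)\,t^T(u_2-u_1)$. The map $u\mapsto(t^Tu)\,t^T(u-u_1)$ has the form (10) and vanishes at $0$ and $u_1$. Subtracting a multiple of it makes the remainder vanish at $u_2$ as well. At a.e. $u$, the remainder is now a quadratic form vanishing on three distinct hyperplanes, so it is zero. ∎

The proof of (a) uses the symmetry of third derivatives, a standard device in the theory of quadratic regressions and variance functions [13, 14]. We need this elementary fact.

> **(S)** Let $p\ge2$ and let $M$ be an invertible symmetric complex matrix. If $z_iM_{jk}+z_jM_{ik}$ is symmetric in $j,k$ for all $i$, then $z=0$.

Indeed, the hypothesis says $z_jM_{ik}=z_kM_{ij}$. If some $z_j\ne0$, every column of $M$ is a multiple of column $j$, a contradiction.

Write $\mu(w)$ and $\Sigma(w)$ for the mean and covariance of $X$ given $W=w$. In each case of (a) we will check that they are finite, and that $\mu=aT+b$ a.e. with $a\ne0$. Lemma 5 then gives, with new constants,
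$$\Sigma=C+c\mu^T+\mu c^T+\gamma\mu\mu^T. \tag{11}$$
It suffices to deduce that $W$ is normal. Cramér's theorem, that independent summands of a normal vector are normal, then applies to $X$ and $\delta$, and $T=(\mu-b)/a$ has the stated form.

**Part (a), when $\delta$ or $X$ is normal.** Change coordinates so that the normal vector is $N(0,I)$. Let $P$ be the law of the other vector, and put
$$K(w)=\log\int e^{w^Ty-|y|^2/2}\,P(dy).$$
This function is smooth, $W$ has density proportional to $e^{K(w)-|w|^2/2}$, and $\Sigma=\nabla^2K>0$.

If $\delta$ is normal, then $\mu=\nabla K$ is nonconstant, so $a\ne0$. If $X$ is normal, then $\mu=w-\nabla K$, and $a\neq0$ by Lemma 5. In both cases $M=D\mu$ is symmetric. Since $\mu(W)=aU+b$ has a density, Sard's theorem shows that $M$ is invertible on a nonempty open set.

By continuity, (11) holds everywhere. Differentiating it gives
$$\partial_i\partial_j\partial_kK=z_iM_{jk}+z_jM_{ik},\qquad z=c+\gamma\mu .$$
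By (S), $z=0$ on an open set on which $\mu$ is nonconstant. Hence $\gamma=0$ and $c=0$. So $K$ is quadratic and $W$ is normal.

**Part (a), when $T$ is affine.** The map $T$ is invertible, and $a\neq 0$ by Lemma 5. So $\mu=\mu(W)=LW+\text{const}$ with $L$ invertible. For $s$ near $0$, define
$$E_s[\,\cdot\,]=\frac{E[\,\cdot\;e^{\mathrm is^T\mu}]}{Ee^{\mathrm is^T\mu}},$$
and let $\operatorname{Cov}_s$ be the associated bilinear covariance. Put $\nu(s)=E_s\mu$ and $M(s)=\operatorname{Cov}_s(\mu)$. Then $\nu$ is $C^1$ with $D\nu=\mathrm iM$, and $M$ is symmetric and invertible near $0$.

The weight $e^{\mathrm is^T\mu}$ is a function of $X$ times a function of $\delta$. So $\operatorname{Cov}_s(\delta,X)=0$, and
$$\operatorname{Cov}_s(X)=\operatorname{Cov}_s(W,X)=\operatorname{Cov}_s(W,\mu)=L^{-1}M.$$
Conditioning on $W$ also gives $\operatorname{Cov}_s(X)=M+E_s\Sigma$. With (11), this yields
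$$\big(L^{-1}-(1+\gamma)I\big)M=C+c\nu^T+\nu c^T+\gamma\nu\nu^T .$$

Each row of the left side is a gradient in $s$, and the right side is $C^1$. So each row of the right side has a symmetric derivative. Applying (S) with $z=c+\gamma\nu$ gives $z=0$ near $0$. Since $\nu$ is nonconstant, $\gamma=0$ and $c=0$.

Thus $M=LC$ is constant near $0$. The characteristic function of $\mu$ agrees near $0$ with a normal one, so $\mu$ is normal, and so is $W$.

**Part (b).** By dominated convergence, the conditional mean and characteristic function of $X$ are continuous in $w$. By Lemma 5, $\mu=aT+b$ everywhere with $a\ne0$. We may therefore replace $T$ by $\mu(w)=(\mu_1(w_1),\mu_2(w_2))$.

Each $\mu_j$ is continuous and injective. By invariance of domain it is a homeomorphism onto a connected open set $\Omega_j$. By Lemma 5(1) and continuity, the function
$$\hat q_u(t)=\hat q^{\,1}_{u_1}(t_1)\,\hat q^{\,2}_{u_2}(t_2)$$
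depends on $u\in\Omega_1\times\Omega_2$ only through $t^Tu$, for every $t$.

Fix $t_1,t_2\ne0$. Using the vectors $(t_1,0)$ and $(0,t_2)$, we can write the two factors as $A(t_1^Tu_1)$ and $B(t_2^Tu_2)$, with $A,B$ continuous on open intervals. Using $(t_1,t_2)$, we get
$$A(x+s)B(y)=A(x)B(y+s) \tag{12}$$
whenever both sides are defined. Keep $t_2$ fixed, and small enough that $B\not\equiv0$.

Suppose $A\not\equiv0$. By (12), the zero sets of $A$ and $B$ are open as well as closed, so they are empty. Then (12) reduces to Cauchy's equation, and $A(x)$, $B(y)$ are multiples of $e^{\lambda x}$, $e^{\lambda y}$ for one $\lambda\in\mathbb C$. This $\lambda$ is determined by $B$, so it does not depend on $t_1$. Including the case $A\equiv0$, we obtain
$$\hat q^{\,1}_{u_1}(t_1)=\hat q^{\,1}_{u_1'}(t_1)\,e^{\lambda t_1^T(u_1-u_1')}\qquad\text{for all }t_1,u_1,u_1'.$$

Since $q^1_{u_1}$ has mean $u_1$, differentiating at $t_1=0$ gives $\lambda=\mathrm i$. So $X_1-\mu_1(W_1)$ is independent of $W_1$. The same holds for the second block. Hence $X-\mu(W)\perp\!\!\!\perp W$, and Theorem 2 applies. ∎

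## 5. Proof of Theorem 4

For a positive semidefinite $2\times2$ matrix $G$, let $(Z_1,Z_2)\sim N(0,G\otimes I_d)$, and put
$$F(G)=\operatorname{Re}E\big[m(Z_1)\overline{m(Z_2)}\big],\qquad G_0=\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix}.$$
Then $|F|\le1$, and $F$ is smooth on positive definite matrices.

**Lemma 6.** For every positive semidefinite $G$, with $r=\|G-G_0\|_F/(1-\rho)$,
$$|F(G)-F(G_0)-DF(G_0)(G-G_0)|\le10\,d\,r^2 .$$

*Proof.* Put $\Delta=G-G_0$ and $G(s)=G_0+s\Delta$. When $G(s)>0$, let $\ell$ be the log-density of $N(0,G(s)\otimes I_d)$, and put $A=G(s)^{-1/2}\Delta G(s)^{-1/2}$. In terms of the standardized coordinates $\zeta_1,\dots,\zeta_d$, which are i.i.d. $N(0,I_2)$, the $s$-derivatives of $\ell$ are
$$\dot\ell=\tfrac12\sum_k(\zeta_k^TA\zeta_k-\operatorname{tr}A),\qquad \ddot\ell=\tfrac d2\operatorname{tr}A^2-\sum_k\zeta_k^TA^2\zeta_k .$$
So $E\dot\ell^2=\frac d2\|A\|_F^2$ and $E|\ddot\ell|\le\frac{3d}2\|A\|_F^2$. Since $|m|\le1$,
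$$\Big|\frac{d}{ds}F(G(s))\Big|\le\sqrt{d/2}\,\|A\|_F,\qquad \Big|\frac{d^2}{ds^2}F(G(s))\Big|\le2d\,\|A\|_F^2 .$$

The least eigenvalue of $G_0$ is $1-\rho$. If $r\le1/2$, then $\|A\|_F\le2r$ for $0\le s\le1$, and Taylor's theorem bounds the remainder by $4dr^2$. If $r>1/2$, the remainder is at most $2+\sqrt{d/2}\,r\le10dr^2$. ∎

### Part (a)

The first inequality holds because conditional expectation is an $L^2$ projection. For the second, expand the square and integrate over $\beta$ first, with $(X,X',W)$ fixed. The result is
$$EF(G_1)-2EF(G_2)+EF(G_3), \tag{13}$$
where
$$G_1=\frac1p\begin{pmatrix}|X|^2&X^TX'\\X^TX'&|X'|^2\end{pmatrix},\qquad G_2=\frac1p\begin{pmatrix}|X|^2&X^TU\\X^TU&|U|^2+p(1-\rho)\end{pmatrix},$$
$$G_3=\frac{|U|^2}p\begin{pmatrix}1&1\\1&1\end{pmatrix}+(1-\rho)I_2 .$$

Now $X^TU=E[X^TX'\mid X,W]$ and $|U|^2=E[X^TX'\mid W]$. Hence all three matrices have mean $G_0$. So the constant and linear Taylor terms contribute nothing to (13).

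Let $v_1=\operatorname{Var}(|X|^2/p)$ and $v_2=\operatorname{Var}(X^TX'/p)$. Conditioning reduces variance, so $E\|G_j-G_0\|_F^2$ is at most $2v_1+2v_2$, $v_1+3v_2$ and $4v_2$ for $j=1,2,3$ respectively. By Lemma 6, (13) is at most
$$\frac{10d\,(4v_1+12v_2)}{(1-\rho)^2}\le\frac{120\,d\,\varepsilon^2}{(1-\rho)^2}.$$

The assertion about directions holds because Gaussian convolution commutes with translations and is injective on $L^\infty$. If the pairs $(X_j,W_j)$ are independent, so are the pairs $(X_j,X_j')$, and then $v_1,v_2\le K_4/p$.

### Part (b)

Let $X,N'\sim N(0,I_p)$ and a uniform sign $\tau$ be independent, and let $W=(\tau,X+\sigma_\tau N')$. This describes two instruments of different precision. Choose $\sigma_\pm$ so that
$$\lambda_\pm:=(1+\sigma_\pm^2)^{-1}=\tfrac12\pm c_1/\sqrt p,$$
where $c_1\le1/4$ is a small absolute constant.

Given $\tau$, we have $U\sim N(0,\lambda_\tau I)$. Given $W$, we have $X-U\sim N(0,(1-\lambda_\tau)I)$. Thus $\rho=1/2$, $v_1=2/p$ and $v_2\le(2+c_1^2)/p$, so $\varepsilon^2\le5/p$.

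Take $m(z)=e^{\mathrm i\theta|z|^2}$ with $\theta=c_0/\sqrt d$, where $c_0$ is another small absolute constant. Put $B=\beta^T\beta$. The Paley–Zygmund inequality gives $P(\operatorname{tr}B\ge d/2)\ge1/12$. The standard bound $E\|\beta\|_{\rm op}\le1+\sqrt{d/p}\le2$ and Markov's inequality then show that
$$\operatorname{tr}B\ge d/2,\qquad\|B\|_{\rm op}\le C_1:=48^2$$
hold together with probability at least $1/24$. Fix such a $\beta$, and use orthonormal coordinates in which $B=\operatorname{diag}(b_1,\dots,b_d)$.

Gaussian integration gives $E[m(\beta^TX)\mid W,\beta]=g_{\lambda_\tau}(\beta^TU)$, where
$$g_\lambda(z)=\prod_k\alpha_k^{-1/2}e^{\mathrm i\theta z_k^2/\alpha_k},\qquad \alpha_k=1-2\mathrm i\theta(1-\lambda)b_k .$$
On the ball $R=\{|z|^2\le4C_1d\}$, uniformly in $\lambda\in[0,1]$,
$$\log|g_\lambda|=O(\theta^2d),\qquad \partial_\lambda\log g_\lambda=\sum_k\Big(-\frac{\mathrm i\theta b_k}{\alpha_k}+\frac{2\theta^2b_kz_k^2}{\alpha_k^2}\Big)=-\mathrm i\theta\operatorname{tr}B+O(\theta^2d).$$
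For small $c_0$, it follows that $|g_\lambda|\ge1/2$ on $R$. It also follows that $|\log g_{\lambda_+}-\log g_{\lambda_-}|$ is at most 1 and is comparable to $c_0c_1\sqrt{d/p}$. Hence $|g_{\lambda_+}-g_{\lambda_-}|^2\ge c'd/p$ on $R$, with $c'>0$ depending only on $c_0$ and $c_1$.

Let $f_\pm$ be the densities of $N(0,\lambda_\pm B)$. Their relative entropy is $O(c_1^2d/p)$. By Pinsker's inequality their total variation distance is at most $1/4$ for small $c_1$. By Markov's inequality $f_+$ gives $R$ mass at least $3/4$. So $\int_R\min(f_+,f_-)\ge1/2$.

Conditionally on this $\beta$, the mean squared difference defining $\mathcal D(m;U)$ equals
$$\int|g_{\lambda_+}-g_{\lambda_-}|^2\frac{f_+f_-}{2(f_++f_-)}\ \ge\ \frac14\int_R|g_{\lambda_+}-g_{\lambda_-}|^2\min(f_+,f_-)\ \ge\ \frac{c'd}{8p}.$$
Averaging over $\beta$ proves (b).

### Part (c)

The linear surrogate is $\lambda W$ with $\lambda=(1+\sigma^2)^{-1}$. The number $\rho$ does not depend on $p$. It is less than 1 because the law of $X_1$ given $W_1$ is nondegenerate. So (a) gives $\mathcal D(m;U)=O(1/p)$.

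We have $\rho-\lambda=E(U_1-\lambda W_1)^2$. Also $U_1=W_1+\sigma^2(\log f_{W_1})'(W_1)$, where $f_{W_1}$ is the density of $W_1$. If $\rho=\lambda$, then $\log f_{W_1}$ would be quadratic, so $W_1$ and $X_1$ would be normal. Hence $\lambda<\rho$.

Let $\Phi(r)$ be the value of $F$ at the correlation matrix with off-diagonal entry $r$. Mehler's formula gives $\Phi(r)=\sum_{k\ge0}r^k\|m_k\|^2$, where $m_k$ is the Hermite component of $m$ of degree $k$. Since $m$ is nonconstant, $\Phi$ is strictly increasing on $[0,1]$. By orthogonality,
$$\mathcal D(m;\lambda W)=EF(G_1)-E\big|E[m(\beta^TX)\mid\beta^TW,\beta]\big|^2 . \tag{14}$$
By Lemma 6, the first term tends to $\Phi(\rho)$.

For the second term, note that $\beta^T\beta\to I_d$ and the largest row norm of $\beta$ tends to $0$, both in probability. By a subsequence argument and bounded convergence, it suffices to treat deterministic sequences $\beta$ with these two properties. Along such a sequence, Lindeberg's theorem shows that $\beta^TX$ converges in law to $Z\sim N(0,I_d)$.

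Let $\varphi_p$ be the density of $\beta^T\delta\sim N(0,\sigma^2\beta^T\beta)$, and put
$$f_p(w)=E\varphi_p(w-\beta^TX),\qquad g_p(w)=E\big[m(\beta^TX)\varphi_p(w-\beta^TX)\big].$$
The $\varphi_p$ converge uniformly to the $N(0,\sigma^2I_d)$ density, and $m$ is bounded and continuous. So $f_p$ and $g_p$ converge pointwise to their counterparts for $Z$.

Moreover $|g_p|^2/f_p\le f_p$, and $f_p$ converges in $L^1$ by Scheffé's lemma. With $N\sim N(0,I_d)$ independent of $Z$, it follows that
$$\int\frac{|g_p|^2}{f_p}\ \longrightarrow\ E\big|E[m(Z)\mid Z+\sigma N]\big|^2=\Phi(\lambda).$$
The last equality holds because two conditionally independent copies of $Z$ given $Z+\sigma N$ are jointly normal with cross-covariance $\lambda I_d$. The integral on the left is the second term of (14) conditional on $\beta$. Therefore
$$\mathcal D(m;\lambda W)\longrightarrow\Phi(\rho)-\Phi(\lambda)>0 .\qquad∎$$
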